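\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Bann}{\B_{\mathrm{ann}}}
\newcommand{\Bcirc}{\B_{\mathrm{circ}}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\hbigoplus}{\mathop{\widehat{\bigoplus}}}
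\let\phi\varphi
\let\epsilon\varepsilon

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[A direct proof of the arithmetic comparison]{A direct proof of the arithmetic \\ étale-crystalline comparison with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hauck identifies, in a range of degrees, the rational étale cohomology of a crystalline local system on the generic fibre of a smooth proper $p$-adic formal scheme with the shifted crystalline cohomology of its $F$-isocrystal. We give a short proof which does not need properness. It rests on the de Rham cohomology of an annulus and on the convexity of Gauss norms, and it uses neither syntomic or prismatic cohomology nor the geometric comparison theorems of $p$-adic Hodge theory.
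\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

That the Galois cohomology of a sufficiently twisted $p$-adic representation is a shifted copy of its de Rham module is an insight of Bloch--Kato \cite{BK}: for instance, their exponential map identifies $D_\dR(\Q_p(n))$ with $H^1(G_{\Q_p}, \Q_p(n))$ for $n\geq 2$. Colmez--Nizio{\l} extended this to Tate twists on semistable formal schemes in \cite[Cor.~1.4]{CN}, and Hauck \cite{Hauck} then allowed arbitrary crystalline coefficients on smooth proper formal schemes. Both arguments pass through syntomic cohomology. Hauck first turns the local system into an $F$-gauge, using the prismatic classification of crystalline local systems from \cite{GR}. He then compares the cohomology of this $F$-gauge with étale cohomology on one side and, through a Beilinson fibre square with coefficients, with crystalline cohomology on the other. In \cite{HauckAnalytic}, he obtains related comparisons for partially proper rigid spaces by constructing an analytic syntomification.

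The purpose of this paper is to show that no intermediate cohomology theory is needed. We prove the following statement by a direct local computation.

\begin{thm}[Theorem \ref{thm:main}]
\label{thm:intro-main}
Let $X$ be a smooth qcqs $p$-adic formal scheme over $\Z_p$, let $L$ be a crystalline local system on $X_\eta$ with associated $F$-isocrystal $\cE$, and let $i\geq 0$. If every Hodge--Tate weight of $L$ is at most $-i-1$, there is a natural morphism
\[
R\Gamma_\crys(X_{p=0}, \cE)[\tfrac1p][-1]\rightarrow R\Gamma_\proet(X_\eta, L)[\tfrac1p]
\]
which is an isomorphism after applying $\tau^{\leq i}$ and is injective on $H^{i+1}$.
\end{thm}

For proper $X$, this is the main theorem of \cite{Hauck}, where it is suggested that unpublished work of Lurie should allow one to remove the properness hypothesis.

Our strategy is to cut the Fargues--Fontaine curve open along a circle. This gives an annulus on which Fontaine's element $t$ has a single zero, and hence two exact sequences of period sheaves
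\[
0\rightarrow\Q_p\rightarrow\Bann\xrightarrow{1-\phi}\Bcirc\rightarrow 0\;,\qquad
0\rightarrow\Bann\rightarrow\Bann[\tfrac1t]\rightarrow\B_\dR/\B_\dR^+\rightarrow 0\;.
\]
The morphism in the theorem comes from the boundary map of the first one. To study it, we may assume that $X$ is affine and étale over a torus. Put $V=L[\frac1p]$ and $H^n=H^n_\crys(X_{p=0}, \cE)[\frac1p]$. In Section \ref{sect:annulus}, we show that, once $t$ is inverted, all the cohomology groups in sight are sums of copies of crystalline cohomology:

\begin{thm}[Theorem \ref{thm:annulus}]
There are explicit classes $\kappa$ and $\lambda$ of degree one such that
\[
H^n(X_\eta, V\otimes\Bcirc)=H^n\oplus H^{n-1}\kappa\;,\qquad
H^n(X_\eta, V\otimes\Bann[\tfrac1t])=H^n\oplus H^{n-1}\kappa\oplus H^{n-1}\lambda\;.
\]
\end{thm}

The classes $1, \kappa, \lambda$ are just the basis $1, \frac{dx}{x}, \frac{dt}{t}$ of the invariant de Rham cohomology of a punctured annulus with coordinate $x$. In degrees $n\leq i$, the cohomology of $V\otimes\B_\dR/\B_\dR^+$ cancels the summands $H^n$ and $H^{n-1}\lambda$, and $1-\phi$ acts on the remaining summand $H^{n-1}\kappa$ through $1-p\phi$. Theorem \ref{thm:intro-main} thus follows from a bound on slopes, which we deduce from the convexity of Gauss norms in Section \ref{sect:slopes}:

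\begin{thm}[Theorem \ref{thm:slopes}]
If every Hodge--Tate weight of $L$ is at most $-i-1$, then $1-p\phi$ is bijective on $H^n$ for $n\leq i-1$.
\end{thm}

Apart from the basic formalism of crystals, we only import the foundational properties of period sheaves listed in Propositions \ref{prop:BI} and \ref{prop:OB}. In particular, we use neither the crystalline, de Rham or primitive comparison theorem nor any finiteness or duality theorem.

The individual techniques are not new. The closest earlier work is \cite{CN}, where group cohomology over annuli is converted into de Rham cohomology and the left inverse $\psi$ of Frobenius is used much as in Section \ref{sect:slopes}. These ideas come from the theory of $(\phi, \Gamma)$-modules, see in particular \cite{CC} and \cite{Berger}. Lemma \ref{lem:geometric} is an easy analogue of the geometric acyclicity theorem of Andreatta--Brinon \cite{AB}. We prove it by the splitting into integral and non-integral parts familiar from \cite[§9]{BMS}, which was applied to the sheaves $\B_I$ by Le Bras \cite{LeBras} and Bosco \cite{Bosco}. Galois cohomology of period rings close to those of Lemma \ref{lem:cyclotomic} is studied by Colmez--Gilles--Nizio{\l} in \cite[§3.1]{CGN}, and Lemma \ref{lem:convex} is a variant of Fontaine's \cite[Thm.~5.3.7]{Fontaine}. What shortens the argument is that we invert $t$ and compute cohomology \emph{before} taking Frobenius invariants. The coefficients can then be pulled out of the computation, so that no integral structure on $\cE$, such as an $F$-gauge or a Wach module, has to be constructed. For the same reason, our method says nothing about the integral results of \cite{Hauck}.

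\subsection*{Notations and Conventions}

The prime $p$ is arbitrary, and $v(p)=1$, $|p|=p^{-1}$. Throughout, $X$ is a smooth qcqs $p$-adic formal scheme over $\Z_p$, and sheaves on $X_\eta$ live on the pro-étale site of \cite{Scholze}. We write $\Q_p^\cyc$ and $C$ for the completions of $\Q_p(\mu_{p^\infty})$ and $\overline{\Q}_p$, fix $\epsilon=(1, \zeta_p, \zeta_{p^2}, \dots)$ and put $q=[\epsilon]$ and $t=\log q$. The class $\lambda\in H^1(X_\eta, \Q_p)$ is the logarithm of the cyclotomic character. As in \cite{Hauck}, the Hodge--Tate weights of $L$ are the jumps of the filtration on $D_\dR(L)$, so that $\Z_p(1)$ has weight $-1$.

Completed direct sums of Banach spaces carry the supremum norm. Group cohomology is continuous. For a filtered colimit of Banach modules, such as $M[\frac1t]=\colim_N t^{-N}M$, it is defined as the colimit of the cohomology groups; this matches the fact that the cohomology of $X_\eta$ commutes with filtered colimits of sheaves.

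\section{Recollections on period sheaves}

\subsection{Annuli in the Fargues--Fontaine curve}

Let $W=\Spa(S, S^+)$ be an affinoid perfectoid object of $X_{\eta, \proet}$ over $\Q_p^\cyc$, and let $\|\cdot\|$ be the spectral norm of $S$. For $r>0$, the ring $\Ainf(S^+)[\frac1p, \frac{1}{[\epsilon-1]}]$ carries the Gauss norm
\[
\Big|\sum_n p^n[s_n]\Big|_r=\sup_n\, p^{-n}\|s_n^\sharp\|^r\;.
\]
For a compact interval $I\subseteq (0, \infty)$ with rational endpoints, $\B_I(W)$ is the completion for $\sup_{r\in I}|\cdot|_r$. Equivalently, it is the ring of functions on the rational subset of $\Spa\Ainf(S^+)$ on which $v([\varpi])\in v(\varpi^\sharp)\cdot I$, where $\varpi$ is any pseudo-uniformiser of $(\Q_p^\cyc)^\flat$. Frobenius induces isomorphisms $\phi\colon\B_I\cong\B_{I/p}$. The defining formula shows that $|\phi(y)|_r=|y|_{pr}$ and that $r\mapsto\log|y|_r$ is convex.

\begin{prop}
\label{prop:BI}
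The rings $\B_I(W)$ define a sheaf $\B_I$ on $X_{\eta, \proet}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It has no higher cohomology on any $W$ as above, and $\B_I(W\times Z)=C^0(Z, \B_I(W))$ for every profinite set $Z$.
\item For $b\geq pa$, the sequence $0\rightarrow\Q_p\rightarrow\B_{[a, b]}\xrightarrow{1-\phi}\B_{[a, b/p]}\rightarrow 0$ is exact.
\item The element $t$ is not a zero divisor, and the maps $\B_I\xrightarrow{\phi^n}\B_{I/p^n}\rightarrow\B_\dR^+$ for $p^n\in I$ induce an isomorphism $\B_I[\frac1t]/\B_I\cong\bigoplus_{p^n\in I}\B_\dR/\B_\dR^+$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[§§II.1--II.2]{FS} and also \cite[§4]{Bosco}. Part (ii) is the computation of the cohomology of the structure sheaf of the curve in \cite[Prop.~II.2.5.(ii)]{FS}. Part (iii) expresses that the divisor of $t$ is the sum of the Frobenius translates of the divisor defined by $\ker\theta$.
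\end{proof}

A generator $\xi$ of $\ker\theta$ satisfies $|\xi|_r=p^{-1}$ for $r\geq 1$. Thus, for $I\subseteq [1, \infty)$, the ring $A_\crys(S^+)$ maps to the unit ball of $\B_I(W)$. We obtain maps $\B_\crys\rightarrow\B_I[\frac1t]$ which are compatible with Frobenius and with the maps to $\B_\dR$.

\begin{defi}
Fix a rational number $\rho$ with $\frac{p^2}{p+1}<\rho<p$. We define $\Bann$ and $\Bcirc$ to be the colimits of the sheaves $\B_I$, where $I$ runs through the neighbourhoods of $[\rho, p\rho]$ and of $\{\rho\}$, respectively.
\end{defi}

As $1<\rho<p<p\rho<p^2$, Proposition \ref{prop:BI} shows that $t$ is invertible in $\Bcirc$ and yields exact sequences
\begin{gather}
0\rightarrow\Q_p\rightarrow\Bann\xrightarrow{1-\phi}\Bcirc\rightarrow 0\;, \label{eq:frob}\\
0\rightarrow\Bann\rightarrow\Bann[\tfrac1t]\xrightarrow{\ \phi\ }\B_\dR/\B_\dR^+\rightarrow 0\;. \label{eq:poles}
\end{gather}

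\subsection{Crystalline local systems}

From now on, $L$ is a crystalline local system on $X_\eta$ and $V=L[\frac1p]$. Thus, we are given an $F$-isocrystal $\cE$ on $X_{p=0}$ and a Frobenius-equivariant isomorphism
\begin{equation}
\label{eq:associated}
V\otimes\B_\crys\cong\B^+_\crys(\cE)[\tfrac1t]\;,
\end{equation}
where $\B_\crys^+(\cE)$ is the sheaf attached to $W\mapsto\cE(A_\crys(S^+))[\frac1p]$. Recall that $\B_\crys(W)=A_\crys(S^+)[\frac{1}{pt}]$ if $W$ lies over $C$.

Evaluating $\cE$ on $X$ gives a locally finite projective $\cO_X[\frac1p]$-module $E$ with a flat connection, which we also regard as a vector bundle on $X_\eta$. Its de Rham complex $\DR(E)=E\otimes\Omega^\bullet$ computes $R\Gamma_\crys(X_{p=0}, \cE)[\frac1p]$, see \cite[§7]{BO}.

\begin{prop}
\label{prop:OB}
The structural period sheaves $\cO\B_\crys\rightarrow\cO\B_\dR$ have the following properties.
\begin{enumerate}[label=(\roman*)]
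\item Their de Rham complexes are resolutions of $\B_\crys$ and $\B_\dR$. The second resolution is strict for the filtrations, where $\Omega^j$ has degree $j$.
\item The crystal property and \eqref{eq:associated} give a horizontal isomorphism $V\otimes\cO\B_\crys\cong E\otimes\cO\B_\crys$, which is Frobenius-equivariant for any local lift of Frobenius on $X$. It identifies $E$ with $D_\dR(L)$ and becomes a filtered isomorphism over $\cO\B_\dR$.
\item The derived pushforward of $\gr^k\cO\B_\dR$ to the étale site of $X_\eta$ vanishes for $k\neq 0$ and equals $\cO_{X_\eta}\oplus\cO_{X_\eta}[-1]\cdot\lambda$ for $k=0$.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), see \cite[§2]{TT} and \cite[Cor.~6.13]{Scholze}. For (ii), see \cite[Prop.~2.36, Cor.~2.37]{GR}. Part (iii) is \cite[Prop.~6.16]{Scholze}.
\end{proof}

By (i) and (ii), the complex $E\otimes\cO\B_\crys\otimes\Omega^\bullet$ resolves $V\otimes\B_\crys$. The inclusion of $\DR(E)$ into it therefore defines a \emph{period map}
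\[
\per\colon R\Gamma(X, \DR(E))\rightarrow R\Gamma(X_\eta, V\otimes\B_\crys)\;,
\]
which commutes with $\phi$ whenever $X$ has a lift of Frobenius. We keep the same name for its compositions with maps out of $\B_\crys$, and we abbreviate
\[
H^n=H^n(X, \DR(E))\;,\qquad \overline{H}{}^n=H^n(X, \DR(E)/\Fil^0)\;.
\]

\begin{cor}
\label{cor:dR}
We have $H^n(X_\eta, V\otimes\B_\dR/\B_\dR^+)=\overline{H}{}^n\oplus\overline{H}{}^{n-1}\lambda$, and $\per$ corresponds to the projection $H^n\rightarrow\overline{H}{}^n$.
\end{cor}
\begin{proof}
The sheaf $V\otimes\B_\dR/\B_\dR^+$ is resolved by $(E\otimes\cO\B_\dR\otimes\Omega^\bullet)/\Fil^0$. The classes $1$ and $\lambda$ define a map from $\DR(E)/\Fil^0\oplus(\DR(E)/\Fil^0)[-1]$ to its derived pushforward. By part (iii), this map is an isomorphism on graded pieces. As the filtrations are exhaustive and vanish in degree zero, it is an isomorphism.
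\end{proof}

\subsection{Small affines}
\label{subsect:small}

We call $X=\Spf R$ \emph{small} if it is equipped with an étale map to $\Spf\Z_p\langle T_1^{\pm1}, \dots, T_d^{\pm1}\rangle$. Small opens form a basis of the Zariski topology of any $X$. In the small case, we identify $E$ with its module of global sections and use the lift of Frobenius with $\phi(T_k)=T_k^p$.

Adjoining all $p$-power roots of unity and of the $T_k$ to $R$ and completing gives a perfectoid ring $R_\infty$. Its generic fibre $X_\infty$ is a pro-étale torsor over $X_\eta$ for $\Gamma=\Delta\rtimes\Z_p^\times$. Here, $\Delta\cong\Z_p^d$ has generators $\gamma_1, \dots, \gamma_d$, where $\gamma_k$ multiplies $[T_k^\flat]$ by $q$ and fixes the other $[T_l^\flat]$. By étaleness, $R\rightarrow R_\infty$ has a unique lift
\[
\iota\colon R\rightarrow\Ainf(R_\infty)\qquad\text{with}\qquad \iota(T_k)=[T_k^\flat]\;,
\]
and $\iota$ commutes with $\phi$. Over $X_\infty$, the crystal property thus identifies $\B_\crys^+(\cE)$ with $E\otimes_{R, \iota}\B_\crys^+$, compatibly with Frobenius.

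Let $D$ be the $p$-completed divided power envelope of the diagonal of $R$. It is a completed divided power polynomial ring over either copy of $R$ in the variables $w_k=T_k^{-1}\otimes T_k-1$. The completed divided power envelope of $R\otimes\Ainf(R_\infty)\rightarrow R_\infty$, which is the ring used to define $\cO\B_\crys$ on $X_\infty$, equals $D\hotimes_{R, \iota}A_\crys(R_\infty)$, the tensor product being formed along the second copy of $R$. Likewise, $\cO\B_\dR^+=\B_\dR^+[[w_1, \dots, w_d]]$ over $X_\infty$, see \cite[§2]{TT} and \cite[Prop.~6.10]{Scholze}. Setting $w_k=0$ defines a filtered retraction $\cO\B_\dR\rightarrow\B_\dR$ over $X_\infty$ which restricts to $\iota$ on $R$.

\section{Cohomology on an annulus}
\label{sect:annulus}

In this section, $X=\Spf R$ is small and the weights of $L$ are arbitrary. Put
\[
x=q^{1/p^3}-1\;.
\]
Then $t=p^3\log(1+x)$, and $g\in\Z_p^\times$ and $\phi$ send $1+x$ to $(1+x)^g$ and $(1+x)^p$, respectively. As $g(x)/x$ is a unit of $\Z_p[[x]]$, its logarithm converges on the open unit disc. The cocycle
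\[
\kappa(g)=\log(g(x)/x)
\]
therefore defines a class $\kappa\in H^1(X_\eta, \B_I)$ for every $I$. Note that, similarly, $\lambda(g)=\log(g(t)/t)$. Our goal is the following:

\begin{thm}
\label{thm:annulus}
For every $n$, the period map and its cup products with $\kappa$ and $\lambda$ induce isomorphisms
\begin{align*}
H^n\oplus H^{n-1}\kappa&\cong H^n(X_\eta, V\otimes\Bcirc)\;,\\
H^n\oplus H^{n-1}\kappa\oplus H^{n-1}\lambda&\cong H^n(X_\eta, V\otimes\Bann[\tfrac1t])\;.
\end{align*}
\end{thm}

We treat both statements at once. Colimits over $I$ run through the neighbourhoods of $\{\rho\}$ (the \emph{circle case}) or of $[\rho, p\rho]$ (the \emph{annulus case}), and we only consider intervals $I\subseteq(\frac{p^2}{p+1}, p^2)$.

\subsection{Coordinates}

Let $A_I$ be the $\Q_p$-algebra of analytic functions of $x$ on the annulus $v(x)\in\frac{1}{p^2(p-1)}I$, with the supremum norm. Put $B_I=\B_I(\Spa\Q_p^\cyc)$ and $\Lambda=\Z[\frac1p]\cap[0, 1)$.

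\begin{lem}
\label{lem:coordinates}
With these notations, the following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $\|\phi(x)/x^p-1\|<1$ in $A_I$, and $t/p$ is the product of $\phi^2(x)=q^{1/p}-1$ with an element of $A_I$ of norm at most one. At every point of the annulus, both $t/(px)$ and $p^2$ have valuation greater than $\max(1, v(\phi(x)))$.
\item Embedding $R$ via $\iota$, we have
\[
B_I=\hbigoplus_{b\in\Lambda}A_I\,(1+x)^b\;,\qquad \B_I(X_\infty)=\hbigoplus_{a\in\Lambda^d}(R\hotimes B_I)\,[T^\flat]^a\;.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) At any point of the annulus, $s=v(x)$ satisfies $\frac{1}{p^2-1}<s<\frac{1}{p-1}$. Hence $v(\phi(x)-x^p)\geq 1+s>ps$. This proves the first claim and gives $v(\phi(x))=ps<2$. Moreover,
\[
v(\phi^2(x))\geq\min(p^2s, 1+ps)>s+\max(1, ps)\;.
\]
In particular, $v(\phi^2(x))>1$, so that $t/p=\log(1+\phi^2(x))$ is $\phi^2(x)$ times an element of norm at most one. The remaining claim follows.

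(ii) The ring $\Ainf(R_\infty)$ is the $(p, x)$-adic completion of the free $R[[x]]$-module on the elements $(1+x)^b[T^\flat]^a$. Indeed, $p, x$ is a regular sequence on both, and the images of these elements form a basis of $\Ainf(R_\infty)/(p, x)=R_\infty/(\zeta_{p^3}-1)$ over $R/p$.

Now $\varpi=\epsilon^{1/p^3}-1$ satisfies $v(\varpi^\sharp)=\frac{1}{p^2(p-1)}$ and $x\equiv[\varpi]\bmod p$. As $s<1$, we may replace $[\varpi]$ by $x$ in the description of the rational subset defining $\B_I$. Thus $\B_I(X_\infty)=\Ainf(R_\infty)\hotimes_{\Z_p[[x]]}A_I$. Together with the special case $R=\Z_p$, this gives both formulae.
\end{proof}

We use the norms given by these direct sums. For them, multiplication by any element of $\Ainf(R_\infty)$ has norm at most one and $\Z_p^\times$ acts isometrically. We will show that the summands with $a\neq 0$ or $b\neq 0$ carry no cohomology once $t$ is inverted, both times by means of the following observation.

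\begin{lem}
\label{lem:exp}
Let $\delta$ be an operator of norm less than $|p|$ on a $\Q_p$-Banach space. Then $e^\delta-1=\delta u(\delta)$, where $u(\delta)=\sum_{n\geq 0}\frac{\delta^n}{(n+1)!}$ is an isometric automorphism. If moreover $\delta=(z-1)\delta'$ for operators with $\|z\|\leq 1$ and $\|\delta'\|<1$, then
\[
ze^\delta-1=(z-1)\big(1+z\delta'u(\delta)\big)\;,
\]
and the second factor is an isometric automorphism.
\end{lem}
\begin{proof}
The identities are formal. As $v((n+1)!)\leq n$, the series converges and $\|u(\delta)-1\|<1$. Hence also $\|z\delta'u(\delta)\|<1$.
\end{proof}

\subsection{The geometric direction}

Extending scalars in $D\hotimes_{R, \iota}A_\crys(R_\infty)$, we obtain the Banach algebra
\begin{equation}
\label{eq:P}
P_I=D\hotimes_{R, \iota}\B_I(X_\infty)=\hbigoplus_{a\in\Lambda^d}(D\hotimes B_I)\,[T^\flat]^a\;.
\end{equation}
We regard it as an $R$-algebra through the first copy of $R$ in $D$. It inherits an $R$-linear action of $\Gamma$ and a $\B_I(X_\infty)$-linear connection.

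\begin{lem}
\label{lem:geometric}
Inflation induces an isomorphism $R\Gamma(\Z_p^\times, (R\hotimes B_I)[\frac1t])\cong R\Gamma(\Gamma, P_I[\frac1t])$.
\end{lem}
\begin{proof}
We show that the Koszul complex of the $\gamma_k-1$ on $P_I[\frac1t]$, which computes the cohomology of $\Delta$, is a resolution of $(R\hotimes B_I)[\frac1t]$. All the homotopies involved will be bounded operators up to a fixed power of $t$, so the lemma then follows from the Hochschild--Serre spectral sequence.

The ring $D\hotimes B_I$ is a completed divided power polynomial ring over $R\hotimes B_I$ in $w_1, \dots, w_d$. The element $\gamma_k$ multiplies $1+w_k=[T_k^\flat]/T_k$ by $q=e^t$ and fixes the other variables and the coefficients. It therefore acts on $D\hotimes B_I$ as $e^{tN_k}$, where $N_k=(1+w_k)\frac{\partial}{\partial w_k}$. Note that $\|tN_k\|<|p|$ by Lemma \ref{lem:coordinates}.

On the summand $a=0$ of \eqref{eq:P}, we have $\gamma_k-1=tN_ku(tN_k)$. After inverting $t$, our complex is thus isomorphic to the Koszul complex of the $N_k$. This is the de Rham complex of the divided power polynomial ring, written in the basis $d\log(1+w_k)$, and it resolves $(R\hotimes B_I)[\frac1t]$ by termwise integration.

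On a summand with $a_k\neq 0$, the element $\gamma_k$ acts as $ze^{tN_k}$ with $z=q^{a_k}$. Since $a_k\notin\Z_p$, the element $z-1$ divides $q^{1/p}-1$ in $\Z_p[[z-1]]$. Hence $t=p(z-1)h$ for some $h\in B_I$ acting with norm at most one, by Lemma \ref{lem:coordinates}. By Lemma \ref{lem:exp}, the operator $\gamma_k-1$ is $z-1$ times a $B_I$-linear isometric automorphism. Consequently, $\gamma_k-1$ becomes invertible after inverting $t$, and $\|t(\gamma_k-1)^{-1}\|\leq 1$. This bound does not depend on $a$. So the completed sum over all $a$ whose first nonzero entry is $a_k$ has acyclic Koszul complex after inverting $t$, for each $k$.
\end{proof}

\subsection{The cyclotomic direction}

\begin{lem}
\label{lem:cyclotomic}
Let $M$ be a $\Q_p$-Banach space with trivial action. The cohomology of $\Z_p^\times$ with coefficients in $\colim_I(M\hotimes B_I)[\frac1t]$ is $M$ in degree zero and vanishes in degrees at least two. In degree one, it is $M\kappa$ in the circle case and $M\kappa\oplus M\lambda$ in the annulus case.
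\end{lem}
\begin{proof}
The element $\sigma=\exp(p^2)$ generates the open subgroup $1+p^2\Z_p\cong\Z_p$ of $\Z_p^\times$. We therefore have to compute the $\Z_p^\times$-invariants of the kernel and the cokernel of $\sigma-1$; a cocycle corresponds to its value at $\sigma$.

Consider the derivation
\[
\delta=p^2t\frac{d}{dt}=\frac{t}{px}(1+x)\cdot x\frac{d}{dx}
\]
on $A=t^{-N}(M\hotimes A_I)$, normed so that multiplication by $t^N$ is an isometry onto $M\hotimes A_I$. The operator $x\frac{d}{dx}$ has norm at most one on $A_I$, and $\delta(t^{-N}f)=t^{-N}(\delta-Np^2)f$. Lemma \ref{lem:coordinates} thus gives
\begin{equation}
\label{eq:delta}
\|\delta\|<|p|\;,\qquad\|\phi(x)^{-1}\delta\|<1
\end{equation}
on $A$. Moreover, $\sigma$ acts on $A$ as $e^\delta$: both are continuous ring automorphisms of $A_I$, and they agree on $x$, as one sees in $\Q_p[[x]]=\Q_p[[t]]$.

\emph{Step 1: the summands with $b\neq 0$.} Let $b\in\Lambda$ have denominator $p^{m+1}$ with $m\geq 0$, and put $\tau=\sigma^{p^m}$. Then $b(\tau-1)\in p\Z_p^\times$, so for $z=(1+x)^{b(\tau-1)}$, the element $z-1$ is $\phi(x)$ times a unit of $\Z_p[[x]]$. On $A(1+x)^b$, the element $\tau$ acts as $ze^{p^m\delta}$. By \eqref{eq:delta} and Lemma \ref{lem:exp}, the operator $\tau-1$ is invertible there, with inverse of norm at most $\|\phi(x)^{-1}\|$.

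The sum of the $A(1+x)^b$ over all $b$ with denominator $p^{m+1}$ is stable under $\sigma$. As $\sigma-1$ divides $\tau-1$ in the group ring over $\Z$, it is invertible on this sum with the same bound. The bound is independent of $m$, so $\sigma-1$ is invertible on the completed sum over all $b\neq 0$. We may therefore replace our coefficients by $\mathcal{A}=\colim_I(M\hotimes A_I)[\frac1t]$.

\emph{Step 2: passage to de Rham cohomology.} On $\mathcal{A}$, the operators $\sigma-1=\delta u(\delta)$ and $\delta$ have the same kernel and the same image. The form $\omega=\frac{dt}{p^2t}$ is $\Z_p^\times$-invariant and satisfies $df=\delta(f)\omega$. Multiplication by $\omega$ thus identifies the kernel and the cokernel of $\sigma-1$ equivariantly with those of $d\colon\mathcal{A}\rightarrow\mathcal{A}\,dx$. Under this identification, $\lambda(\sigma)=p^2$ corresponds to $\frac{dt}{t}$. Furthermore, we have the identity of power series
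\[
\kappa(\sigma)=\log(e^\delta(x)/x)=u(\delta)\big(\delta(x)/x\big)\;.
\]
The right-hand side is congruent to $\delta(x)/x$ modulo the image of $\delta$, so $\kappa$ corresponds to $\frac{dx}{x}$.

\emph{Step 3: residues.} The kernel of $d$ is $M$. A form $\sum_{n\neq -1}m_nx^n\,dx$ can be integrated termwise after shrinking $I$ slightly. In the circle case, where $t$ is a unit, the cokernel of $d$ is therefore $M\frac{dx}{x}$. In the annulus case, $t$ has exactly one zero, namely the closed point $1+x=\zeta_{p^2}$, and this zero is simple. Reducing the order of the pole and taking the residue at this point gives an exact sequence
\[
0\rightarrow M\tfrac{dx}{x}\rightarrow\mathcal{A}\,dx/d\mathcal{A}\rightarrow M\otimes\Q_p(\zeta_{p^2})\rightarrow 0\;.
\]
The invariants of the last term are $M$. The classes of $\frac{dx}{x}$ and $\frac{dt}{t}$ are invariant, and $\frac{dt}{t}$ has residue $1$. Hence the invariants of the middle term are $M\frac{dx}{x}\oplus M\frac{dt}{t}$.
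\end{proof}

\subsection{Adding coefficients}

\begin{proof}[Proof of Theorem \ref{thm:annulus}]
Put $\cM_I=\B_\crys^+(\cE)\otimes_{\B_\crys^+}\B_I$, so that $V\otimes\B_I[\frac1t]=\colim_N t^{-N}\cM_I$ by \eqref{eq:associated}. Over $X_\infty$, the sheaf $\cM_I=E\otimes_{R, \iota}\B_I$ is a direct summand of a finite free $\B_I$-module. Proposition \ref{prop:BI}.(i) and the Cartan--Leray spectral sequence thus give
\[
R\Gamma(X_\eta, V\otimes\B_I[\tfrac1t])=R\Gamma(\Gamma, \cM_I(X_\infty)[\tfrac1t])\;.
\]

The ring $P_I$ is a completed divided power polynomial ring over $\B_I(X_\infty)$, and the crystal property gives a horizontal $\Gamma$-equivariant isomorphism $\cM_I(X_\infty)\otimes_{\B_I(X_\infty)}P_I\cong E\otimes_RP_I$. By termwise integration, $\DR(E)\otimes_RP_I$ is thus a $\Gamma$-equivariant resolution of $\cM_I(X_\infty)$ which is split as a complex of Banach spaces. It is obtained from the resolution defining the period map by evaluating on $X_\infty$ and extending scalars to $\B_I(X_\infty)$. By functoriality of the Cartan--Leray map, $\per$ is therefore induced by the inclusion $\DR(E)\rightarrow\DR(E)\otimes_RP_I[\frac1t]$.

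The cocycles $\kappa$ and $\lambda$ take values in $B_I$, which is killed by the connection. Hence the maps in the theorem come from maps of double complexes, and it suffices to treat each term $F=E\otimes\Omega^j$ separately. In other words, we must show that the cohomology of $\Gamma$ on $F\otimes_R\colim_IP_I[\frac1t]$ is $F\oplus F\kappa$ in the circle case and $F\oplus F\kappa\oplus F\lambda$ in the annulus case. Since $F$ is finite projective over $R[\frac1p]$ with trivial action, we may assume $F=R[\frac1p]$. Now apply Lemma \ref{lem:geometric} and Lemma \ref{lem:cyclotomic} with $M=R[\frac1p]$.
\end{proof}

\section{A bound on the slopes of Frobenius}
\label{sect:slopes}

We continue to assume that $X=\Spf R$ is small, and we now suppose that every Hodge--Tate weight of $L$ is at most $-i-1$, i.e.\ that $\Fil^{-i}E=0$. In this section, we prove:

\begin{thm}
\label{thm:slopes}
Frobenius is bijective on every $H^j$, and $1-p^m\phi$ is bijective on $H^j$ whenever $j+m\leq i$.
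\end{thm}

\subsection{Growth of periods}

\begin{lem}
\label{lem:convex}
Let $W=\Spa(S, S^+)$ be an affinoid perfectoid over $C$, and let $y\in\B_\crys(W)$ satisfy $\phi^n(y)\in\B_\dR^+(W)$ for all $n\geq 0$. Then $|\phi^n(y)|_\rho\leq|y|_\rho$ for all $n\geq 0$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:BI}.(iii), the element $y$ lies in $\B_{[1, b]}(W)$ for every $b$. Thus $r\mapsto\log|y|_r$ is a convex function on $[1, \infty)$. Choose $N$ with $(pt)^Ny\in A_\crys(S^+)$. Applying $\phi^n$, we find that $(p^{n+1}t)^N\phi^n(y)$ lies in $A_\crys(S^+)$ as well and hence has norm at most one. Therefore
\[
|y|_{p^n\rho}=|\phi^n(y)|_\rho\leq p^{(n+1)N}|t^{-N}|_\rho\;.
\]
So our convex function grows sublinearly along the sequence $r=p^n\rho$, which forces it to be non-increasing.
\end{proof}

The dual $E^\vee$ of $E$ carries the Frobenius characterised by $\langle\phi(f), \phi(e)\rangle=\phi\langle f, e\rangle$.

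\begin{lem}
\label{lem:bounded}
For all $f\in E^\vee$ and $e\in E$, the sequence $p^{-n(i+1)}\langle\phi^n(f), e\rangle$ is bounded in $R[\frac1p]$.
\end{lem}
\begin{proof}
Choose a pro-finite étale cover $W$ of $X_\infty$ which lies over $C$ and on which $L$ has a basis $(\ell_k)$; it is affinoid perfectoid. By \eqref{eq:associated}, the $\ell_k$ form a $\phi$-invariant basis of $E\otimes_{R, \iota}\B_\crys(W)$. Since $\Fil^{-i}E=0$, Proposition \ref{prop:OB}.(ii) shows that
\[
\ell_k\in\Fil^0(E\otimes\cO\B_\dR)\subseteq E\otimes\Fil^{i+1}\cO\B_\dR\;.
\]
Applying the retraction from Section \ref{subsect:small}, we see that $\langle f', \ell_k\rangle\in t^{i+1}\B_\dR^+(W)$ for every $f'\in E^\vee$, where the pairing is extended along $\iota$.

Put $f_n=p^{-n(i+1)}\phi^n(f)$ and $y_k=t^{-i-1}\langle f, \ell_k\rangle\in\B_\crys(W)$. Then $\phi^n(y_k)=t^{-i-1}\langle f_n, \ell_k\rangle$ lies in $\B_\dR^+(W)$ for all $n\geq 0$. By Lemma \ref{lem:convex}, the sequences $\langle f_n, \ell_k\rangle$ are bounded for $|\cdot|_\rho$. As $e\otimes 1$ is a linear combination of the $\ell_k$, so is the sequence $\iota\langle f_n, e\rangle$.

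It remains to note that $|\iota(\cdot)|_\rho$ is the $p$-adic norm of $R[\frac1p]$. Indeed, any $a\in R\setminus pR$ has spectral norm one because $R/p$ is reduced. Writing $\iota(a)=\sum_{n\geq 0}p^n[s_n]$, we have $s_0^\sharp\equiv a\bmod p$, so that $\|s_0^\sharp\|=1$ and $|\iota(a)|_\rho=1$.
\end{proof}

\subsection{Inverting Frobenius}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
The monomials $T^a$ with $a\in\{0, \dots, p-1\}^d$ form a basis of $R$ over $\phi(R)$, and $\phi^*E\cong E$. Hence every $e\in E$ is uniquely of the form $\sum_aT^a\phi(e_a)$, and we put $\psi(e)=e_0$. We define $\psi\colon R\rightarrow R$ in the same way. Then $\langle f, \psi(e)\rangle=\psi\langle\phi(f), e\rangle$ for $f\in E^\vee$, and so $\langle f, \psi^n(e)\rangle=\psi^n\langle\phi^n(f), e\rangle$. As $E$ is finite projective, Lemma \ref{lem:bounded} shows that
\begin{equation}
\label{eq:psi}
\text{the sequence $p^{-n(i+1)}\psi^n(e)$ is bounded for every $e\in E$.}
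\end{equation}

In the basis $d\log T_k$, the complex $\DR(E)$ is the Koszul complex of commuting operators $\nabla_k$ on $E$, and Frobenius acts in degree $j$ by $p^j\phi$. We have
\[
\nabla_k(T^a\phi(e))=T^a\phi\big((a_k+p\nabla_k)e\big)\;,
\]
so $\DR(E)$ is a direct sum of subcomplexes indexed by $a$. The $\nabla_k$ preserve a lattice because $\cE$ comes from a crystal. Thus $a_k+p\nabla_k$ is invertible for $a_k\neq 0$, and the subcomplexes with $a\neq 0$ are acyclic. Frobenius maps $\DR(E)$ isomorphically onto the remaining one. It is therefore bijective on cohomology, and its inverse is induced by the chain map $\Psi$ given by $p^{-j}\psi$ in degree $j$.

By \eqref{eq:psi}, the series $\sum_n(p^{-m}\Psi)^n$ converges pointwise in all degrees $j\leq i-m$. In these degrees, it is inverse to $1-p^{-m}\Psi$, and it preserves cocycles and coboundaries since the differential is continuous. Hence $1-(p^m\phi)^{-1}$ is bijective on $H^j$, and so is $1-p^m\phi$.
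\end{proof}

\section{Comparing crystalline and étale cohomology}

We can now put the pieces together.

\begin{thm}
\label{thm:main}
Let $X$ be a smooth qcqs $p$-adic formal scheme over $\Z_p$ and let $L$ be a crystalline local system on $X_\eta$ with associated $F$-isocrystal $\cE$. There is a morphism
\[
\alpha\colon R\Gamma_\crys(X_{p=0}, \cE)[\tfrac1p][-1]\rightarrow R\Gamma_\proet(X_\eta, L)[\tfrac1p]
\]
which is natural in $X$ and $L$. If $i\geq 0$ and every Hodge--Tate weight of $L$ is at most $-i-1$, then $\tau^{\leq i}\alpha$ is an isomorphism and $H^{i+1}(\alpha)$ is injective.
\end{thm}

\subsection{Construction of the morphism}

As $X$ is qcqs, the target of $\alpha$ is $R\Gamma(X_\eta, V)$. We define $\alpha$ as the composition
\[
R\Gamma(X, \DR(E))[-1]\xrightarrow{\per}R\Gamma(X_\eta, V\otimes\Bcirc)[-1]\xrightarrow{\ \partial\ }R\Gamma(X_\eta, V)\;,
\]
where $\partial$ is the boundary map of the sequence \eqref{eq:frob} tensored with $V$. No coordinates are involved, and both maps are natural in $X$ and $L$. Nor does $\alpha$ depend on $\rho$, as the sequences in Proposition \ref{prop:BI}.(ii) are compatible with shrinking $[a, b]$.

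\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertion is that the cone of $\alpha$ is concentrated in degrees at least $i+1$. By construction, $\alpha$ arises by taking derived global sections of a map of complexes of Zariski sheaves on $X$. It suffices to show that the cohomology sheaves of the cone of this map vanish in degrees at most $i$, so we may assume that $X$ is small.

We first record two properties of the cocycle $\phi(\kappa)\colon g\mapsto\log(g(\phi(x))/\phi(x))$. By Lemma \ref{lem:coordinates}, the function $\log(\phi(x)/x^p)$ lies in $A_I$, and its coboundary is $\phi(\kappa)-p\kappa$. On the other hand, $\phi(x)=\zeta_{p^2}e^{t/p^2}-1$ is a unit of $\Q_p(\zeta_{p^2})[[t]]\subseteq B_\dR^+$. It has a logarithm there, normalised by $\log p=0$, whose coboundary is $\phi(\kappa)$. Thus
\begin{equation}
\label{eq:kappa}
\phi(\kappa)=p\kappa\ \text{ in } H^1(X_\eta, \Bcirc)\;,\qquad\phi(\kappa)=0\ \text{ in } H^1(X_\eta, \B_\dR^+)\;.
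\end{equation}

Now tensor \eqref{eq:poles} with $V$. By Theorem \ref{thm:annulus}, Corollary \ref{cor:dR} and \eqref{eq:kappa}, the induced map $H^n(X_\eta, V\otimes\Bann[\frac1t])\rightarrow H^n(X_\eta, V\otimes\B_\dR/\B_\dR^+)$ is
\[
H^n\oplus H^{n-1}\kappa\oplus H^{n-1}\lambda\rightarrow\overline{H}{}^n\oplus\overline{H}{}^{n-1}\lambda\;,\qquad y+y'\kappa+y''\lambda\mapsto\overline{\phi(y)}+\overline{\phi(y'')}\lambda\;.
\]
The complex $\Fil^0\DR(E)$ has terms $\Fil^{-j}E\otimes\Omega^j$ and therefore vanishes in degrees $j\leq i$. Hence $H^n\rightarrow\overline{H}{}^n$ is bijective for $n<i$ and injective for $n=i$. As $\phi$ is bijective on $H^n$ by Theorem \ref{thm:slopes}, the displayed map is surjective for $n<i$ and has kernel $H^{n-1}\kappa$ for $n\leq i$. The long exact sequence gives
\[
H^n(X_\eta, V\otimes\Bann)=H^{n-1}\kappa\qquad\text{for } n\leq i\;.
\]

The map $1-\phi\colon\Bann\rightarrow\Bcirc$ extends to $\Bann[\frac1t]$. By \eqref{eq:kappa} and Theorem \ref{thm:annulus}, the map it induces on cohomology in degree $n\leq i$ is therefore
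\[
H^{n-1}\kappa\rightarrow H^n\oplus H^{n-1}\kappa\;,\qquad y\kappa\mapsto(1-p\phi)(y)\,\kappa\;.
\]
By Theorem \ref{thm:slopes}, this map is injective with image $H^{n-1}\kappa$. Finally, consider the long exact sequence coming from \eqref{eq:frob}, in which we omit $X_\eta$ from the notation:
\[
H^{n-1}(V\otimes\Bann)\rightarrow H^{n-1}\oplus H^{n-2}\kappa\xrightarrow{\partial}H^n(V)\rightarrow H^n(V\otimes\Bann)\rightarrow H^n\oplus H^{n-1}\kappa\;.
\]
The restriction of $\partial$ to $H^{n-1}$ is $H^n(\alpha)$. For $n\leq i+1$, the first map has image $H^{n-2}\kappa$, so $H^n(\alpha)$ is injective and has the same image as $\partial$. For $n\leq i$, the last map is injective, so $\partial$ is surjective and $H^n(\alpha)$ is bijective.
\end{proof}

\begin{rem}
Like the morphism constructed in \cite{Hauck}, our $\alpha$ is a boundary map for $1-\phi$. We have not compared the two, as the statement does not require it. However, $\alpha$ is easily compared with the Bloch--Kato exponential $\exp$, by which we mean the composition of $\per$ with the boundary map of $0\rightarrow\Q_p\rightarrow\Bann[\frac1t]^{\phi=1}\rightarrow\B_\dR/\B_\dR^+\rightarrow 0$. Indeed, \eqref{eq:frob} and \eqref{eq:poles} combine to an exact sequence
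\[
0\rightarrow\Q_p\rightarrow\Bann[\tfrac1t]\xrightarrow{(1-\phi,\, \phi)}\Bcirc\oplus\B_\dR/\B_\dR^+\rightarrow 0\;.
\]
For small $X$, its boundary map kills the image of $H^n$, which says that $\exp=\alpha\circ(1-\phi^{-1})$ on $H^n$. By Theorem \ref{thm:slopes} with $m=0$, the second factor is bijective for $n\leq i$. Hence Theorem \ref{thm:main} also holds with $\exp$ in place of $\alpha$.
\end{rem}

\end{document}
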